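\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[teor]{Definition}
\newtheorem{oss}[teor]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\LL}{\mathcal{L}}

\title{A short proof that the space of valuation domains associated to pseudo-convergent sequences is regular}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $V$ be a valuation domain of a field $K$, and let $\VV$ be the space of the extensions of $V$ to $K(X)$ that are induced by pseudo-convergent sequences of $K$. Peruginelli and Spirito proved that $\VV$ is regular in the Zariski topology when $V$ has rank one. We give a short proof which uses only the factorization of rational functions and the ultrametric inequality, and which treats all sequences at once. It shows that $\VV$ is Hausdorff and has a basis of open-closed sets, whatever the rank of $V$. Then, we recover their theorems on the equality and on the rank of these extensions.\\

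\noindent MSC Primary 12J20, 13A18, 13F30.
\end{abstract}

\section{Introduction}

Let $V$ be a valuation domain and $K$ its field of fractions. Pseudo-convergent sequences have been a tool for extending $V$ to $K(X)$ since the work of Ostrowski \cite{Ostr} and Kaplansky \cite{Kap}. To such a sequence $E$, Loper and Werner \cite{LW} attached the ring $V_E$ of the rational functions that map almost every term of $E$ into $V$. Peruginelli and Spirito \cite{PS} showed that $V_E$ is always a valuation domain; for $V$ of rank one, they computed its rank and determined when two sequences give the same ring. Their study culminates in the theorem that, for $V$ of rank one, the space $\VV$ of all the rings $V_E$ is regular in the Zariski topology \cite[Theorem 6.15]{PS}. The construction was later extended to pseudo-monotone sequences in \cite{PS2}, and the topology of $\VV$ and of its subspaces is further discussed in \cite{PS3,Sp}.

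The regularity theorem is not a formal fact, since the subbasic open sets of $\VV$ need not be closed \cite[Proposition 6.11]{PS}. The proof in \cite{PS}, which is the only one we know of, refers to \cite{Per} for discrete $V$, and otherwise considers three kinds of sequences. For the third kind, the closed set to be separated from $V_E$ is cut into pieces of four types, each with its own argument. Along the way, the proof uses a criterion for membership in $V_E$ in terms of annuli, a finiteness lemma and the characterization of the equality $V_E=V_F$ \cite[Lemmas 6.6 and 6.12, Theorem 5.4]{PS}.

In this paper, we replace all of this by one explicit construction. Given $\phi\in V_E$, we take an open ball around a tail of $E$ and remove finitely many open balls around those zeros and poles of $\phi$ that are pseudo-limits of $E$. Each point of the remaining set is equally distant from all these zeros and poles, so that the value of $\phi$ is a linear function of a single parameter, and its sign can be read off. This gives an open-closed neighborhood of $V_E$ all of whose members contain $\phi$ (Proposition \ref{prop:main}). It follows that $\VV$ is Hausdorff and zero-dimensional, hence regular, for $V$ of any rank (Theorem \ref{teor:main}). No result of \cite{PS} is assumed.

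In Section \ref{sect:VE}, we compute the values of a rational function near $E$; the method, namely factoring over $\overline{K}$, is that of \cite[Theorem 3.3 and Proposition 3.6]{PS}. In Section \ref{sect:sep}, we prove the main theorem. Lemma \ref{lemma:ball} there is a version in arbitrary rank of \cite[Lemma 6.14]{PS}, proved with the same rational functions; the new step is Proposition \ref{prop:main}. Balls with finitely many balls removed are familiar in model theory as the \emph{Swiss cheeses} of Holly \cite{Holly}, who showed that the definable subsets of an algebraically closed valued field are finite unions of them. That picture motivates our construction, although we do not need her theorem.

In Section \ref{sect:equiv}, which is not needed for the main theorem, we deduce the other two principal results of \cite{PS}, on equivalent sequences and on the rank of $V_E$ (Theorems \ref{teor:equiv}, \ref{teor:equiv1} and \ref{teor:rank}). The equality of the rings $V_E$ in arbitrary rank has already been characterized in \cite{PS2}, and the idea of replacing a sequence by the balls in which it eventually lies is the one behind approximation types \cite{Kuh}.

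\section{Background and notation}\label{sect:background}

We write $v$ for the valuation of $V$, $\Gamma_v$ for its value group and $M$ for the maximal ideal of $V$; the rank of $V$ is arbitrary unless we say otherwise. We fix an extension $u$ of $v$ to an algebraic closure $\overline{K}$ of $K$. Its value group is the divisible hull $\Q\Gamma_v$ of $\Gamma_v$.

\begin{Def}
A sequence $E=\{s_n\}_{n\in\N}$ in $K$ is \emph{pseudo-convergent} if its \emph{gauge} $\delta_n=v(s_{n+1}-s_n)$ is strictly increasing. An element $\alpha\in\overline{K}$ is a \emph{pseudo-limit} of $E$ if $u(s_n-\alpha)=\delta_n$ for every $n$; the set of these elements is denoted by $\LL_E^u$.
\end{Def}

For such a sequence, $v(s_n-s_m)=\delta_m$ whenever $n>m$. In particular, the $s_n$ are distinct, so $E$ eventually avoids any finite set. We put
\begin{equation*}
V_E=\{\phi\in K(X)\mid \phi(s_n)\in V\text{ for all large }n\};
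\end{equation*}
this is a ring, and $V_E\cap K=V$. Let $\VV$ be the set of all the rings $V_E$. The \emph{Zariski topology} on $\VV$ has as a subbasis the sets
\begin{equation*}
B(\phi)=\{W\in\VV\mid\phi\in W\},\qquad\phi\in K(X).
\end{equation*}
A space is \emph{regular} if its points are closed and each point can be separated by open sets from each closed set not containing it. It is \emph{zero-dimensional} if its points are closed and it has a basis of open-closed sets.

\begin{Def}
An \emph{open ball} is a subset of $K$ of the form
\begin{equation*}
D(\alpha,\theta)=\{t\in K\mid u(t-\alpha)>\theta\},\qquad\alpha\in\overline{K},\ \theta\in\Q\Gamma_v.
\end{equation*}
For $E$ as above and $m\in\N$, we set $D_m(E)=D(s_{m+1},\delta_m)$.
\end{Def}

An open ball may be empty; if $b\in D(\alpha,\theta)$, then $D(\alpha,\theta)=D(b,\theta)$. The ball $D_m(E)$ contains $s_n$ for all $n>m$, and $D_{m+1}(E)\subseteq D_m(E)$.

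\section{Rational functions near a pseudo-convergent sequence}\label{sect:VE}

In this section, $E=\{s_n\}_{n\in\N}\subset K$ is a pseudo-convergent sequence with gauge $\{\delta_n\}_{n\in\N}$. We begin with a classical dichotomy (cf.\ \cite{Kap}).

\begin{lemma}\label{lemma:dich}
Let $\alpha\in\overline{K}$.
\begin{enumerate}[(a)]
\item If $\alpha\in\LL_E^u$, then $u(t-\alpha)>\delta_m$ for all $m$ and all $t\in D_m(E)$.
\item If $\alpha\notin\LL_E^u$, then, for large $m$, the function $t\mapsto u(t-\alpha)$ is finite and constant on $D_m(E)$.
\end{enumerate}
In particular, the sequence $u(s_n-\alpha)$ is eventually finite and nondecreasing.
\end{lemma}
\begin{proof}
(a) Both $v(t-s_{m+1})$ and $u(s_{m+1}-\alpha)=\delta_{m+1}$ exceed $\delta_m$.

(b) Choose $m$ with $u(s_m-\alpha)\neq\delta_m$. If $t\in D_m(E)$, then $v(t-s_m)=\delta_m$, and so $u(t-\alpha)=\min\{\delta_m,u(s_m-\alpha)\}$. The later balls are contained in $D_m(E)$.
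\end{proof}

\begin{prop}\label{prop:values}
Let $\phi\in K(X)$ be nonzero, and let $L$ be the set of the zeros and poles of $\phi$ that belong to $\LL_E^u$. Let $e_\alpha\in\Z$ be the order of $\phi$ at $\alpha$, and let $\lambda=\sum_{\alpha\in L}e_\alpha$. Then, there is $\gamma\in\Gamma_v$ such that, for large $m$,
\begin{equation}\label{eq:t}
v(\phi(t))=\gamma+\sum_{\alpha\in L}e_\alpha u(t-\alpha)\qquad\text{for all }t\in D_m(E)\setminus L.
\end{equation}
In particular,
\begin{equation}\label{eq:sn}
v(\phi(s_n))=\lambda\delta_n+\gamma\qquad\text{for all large }n.
\end{equation}
\end{prop}
\begin{proof}
Write $\phi=c\prod_\alpha(X-\alpha)^{e_\alpha}$ over $\overline{K}$. By Lemma \ref{lemma:dich}(b), for large $m$ each factor with $\alpha\notin L$ has constant value on $D_m(E)$. Adding these values to $v(c)$ we get $\gamma$ and \eqref{eq:t}. Taking $t=s_n$ gives \eqref{eq:sn}, which also shows that $\gamma\in\Gamma_v$.
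\end{proof}

\begin{cor}[{\cite[Theorem 3.8]{PS}}]\label{cor:VE}
The ring $V_E$ is a valuation domain of $K(X)$ lying over $V$. Its maximal ideal consists of the $\phi$ with $\phi(s_n)\in M$ for large $n$, and $X$ is a pseudo-limit of $E$ for its valuation.
\end{cor}
\begin{proof}
Let $\phi\neq0$. The sequence $\lambda\delta_n+\gamma$ is monotone, so $v(\phi(s_n))$ is eventually positive, eventually zero or eventually negative. Accordingly, $\phi$ is a nonunit of $V_E$, a unit of $V_E$, or the inverse of a nonunit. Finally, $(X-s_m)/(s_{m+1}-s_m)$ has value $0$ at $s_n$ for all $n>m$; hence it is a unit, and $X-s_m$ has value $\delta_m$.
\end{proof}

\section{Separation properties of $\VV$}\label{sect:sep}

We first show that every open ball splits $\VV$ into two open sets.

\begin{lemma}\label{lemma:ball}
For each open ball $D$, there is an open-closed set $[D]\subseteq\VV$ with the following property: a pseudo-convergent sequence $F\subset K$ is eventually in $D$ if $V_F\in[D]$, and is eventually in $K\setminus D$ if $V_F\notin[D]$.
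\end{lemma}
\begin{proof}
If $D=\emptyset$, let $[D]=\emptyset$. Otherwise, $D=D(b,\theta)$ with $b\in K$. Choose $k\geq1$ and $c\in K$ with $v(c)=k\theta$, and consider the open sets
\begin{equation*}
[D]=\bigcup_{\substack{d\in K\setminus\{0\}\\ v(d)>\theta}}B\left(\frac{X-b}{d}\right),\qquad\Omega=B\left(\frac{c}{(X-b)^k}\right).
\end{equation*}
Let $F=\{t_n\}_{n\in\N}$. If $V_F\in[D]$, then $F$ is eventually in $D$, and if $V_F\in\Omega$, then $F$ is eventually in $K\setminus D$. Hence, the two sets are disjoint. By Lemma \ref{lemma:dich}, $v(t_n-b)$ is finite and nondecreasing from some index $N$ on. If $v(t_n-b)>\theta$ for some $n\geq N$, then $d=t_n-b$ shows that $V_F\in[D]$; if not, $V_F\in\Omega$. Thus, $\Omega$ is the complement of $[D]$.
\end{proof}

The next proposition is the heart of the proof.

\begin{prop}\label{prop:main}
Let $E\subset K$ be a pseudo-convergent sequence and let $\phi\in V_E$. Then, there are open balls $D,D'_1,\ldots,D'_r$, with $r\geq0$, such that
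\begin{equation*}
V_E\in[D]\setminus\big([D'_1]\cup\cdots\cup[D'_r]\big)\subseteq B(\phi).
\end{equation*}
\end{prop}
\begin{proof}
We can assume $\phi\neq0$, and we use the notation of Proposition \ref{prop:values}. Since $\phi\in V_E$, we can fix $m$ such that \eqref{eq:t} holds and $\lambda\delta_n+\gamma\geq0$ for all $n\geq m$. Let $\Theta\subset\Q\Gamma_v$ be the finite set formed by the values $u(\alpha-\beta)$, for distinct $\alpha,\beta\in L$, together with $-\gamma/\lambda$ if $\lambda<0$. We take $D=D_m(E)$, and we take as the $D'_i$ the balls $D(\alpha,\theta)$ with $\alpha\in L$ and $\theta\in\Theta$. Set
\begin{equation*}
S=D\setminus\bigcup_iD'_i=\{t\in D_m(E)\mid u(t-\alpha)\leq\theta\text{ for all }\alpha\in L,\ \theta\in\Theta\}.
\end{equation*}
By Lemma \ref{lemma:ball}, a ring $V_F$ belongs to $[D]\setminus\bigcup_i[D'_i]$ if and only if $F$ is eventually in $S$, and then $F$ is eventually in $S\setminus L$. Hence, it suffices to show that $E$ is eventually in $S$ and that $\phi(S\setminus L)\subseteq V$.

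Let $n>m$. For $\alpha,\beta\in L$ we have $u(s_n-\alpha)=u(s_n-\beta)=\delta_n$, and so $\delta_n\leq u(\alpha-\beta)$. If $\lambda<0$, then also $\delta_n\leq-\gamma/\lambda$, by the choice of $m$. Therefore, $s_n\in S$.

Let $t\in S\setminus L$. If $L=\emptyset$, then $\lambda=0$ and $v(\phi(t))=\gamma\geq0$. Suppose $L\neq\emptyset$. For distinct $\alpha,\beta\in L$, the definition of $S$ gives
\begin{equation*}
u(t-\beta)\geq\min\{u(t-\alpha),u(\alpha-\beta)\}=u(t-\alpha).
\end{equation*}
By symmetry, $u(t-\alpha)$ has the same value $\rho$ for all $\alpha\in L$, and \eqref{eq:t} becomes
\begin{equation*}
v(\phi(t))=\lambda\rho+\gamma.
\end{equation*}
If $\lambda\geq0$, then $\lambda\rho+\gamma\geq\lambda\delta_m+\gamma\geq0$, since $\rho>\delta_m$ by Lemma \ref{lemma:dich}(a). If $\lambda<0$, then $\rho\leq-\gamma/\lambda$ because $t\in S$, and again $\lambda\rho+\gamma\geq0$. Thus, $\phi(t)\in V$.
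\end{proof}

\begin{teor}\label{teor:main}
For every valuation domain $V$, the space $\VV$ is Hausdorff and zero-dimensional. In particular, $\VV$ is regular.
\end{teor}
\begin{proof}
By Lemma \ref{lemma:ball} and Proposition \ref{prop:main}, each $B(\phi)$ is a union of open-closed sets; taking finite intersections, the open-closed sets form a basis. If $V_E\neq V_F$, then, up to exchanging $E$ and $F$, there is $\phi\in V_E\setminus V_F$. An open-closed neighborhood of $V_E$ contained in $B(\phi)$ and its complement separate the two points. Finally, if $C$ is closed and $V_E\notin C$, then an open-closed neighborhood of $V_E$ contained in $\VV\setminus C$ and its complement separate $V_E$ from $C$.
\end{proof}

As in \cite[Corollary 6.16]{PS}, this has the following consequence, now in any rank.

\begin{cor}
If $V$ is countable, then $\VV$ is metrizable.
\end{cor}
\begin{proof}
The field $K(X)$ is countable, so $\VV$ has a countable basis. By Urysohn's theorem, a regular space with a countable basis is metrizable \cite[Theorem 23.1]{Willard}.
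\end{proof}

\section{Equivalence of sequences and the rank of $V_E$}\label{sect:equiv}

Let $E=\{s_n\}_{n\in\N}$ and $F=\{t_n\}_{n\in\N}$ be pseudo-convergent sequences in $K$, with gauges $\{\delta_n\}_{n\in\N}$ and $\{\delta'_n\}_{n\in\N}$. Following \cite{Kap}, $E$ is of \emph{transcendental type} if $v(f(s_n))$ is eventually constant for all $f\in K[X]$, and of \emph{algebraic type} otherwise. For a nonzero polynomial $f$, the integer $\lambda$ in \eqref{eq:sn} counts the roots of $f$ in $\LL_E^u$. Hence, $E$ is of algebraic type if and only if $\LL_E^u\neq\emptyset$.

\begin{teor}\label{teor:equiv}
The following are equivalent:
\begin{enumerate}[(i),noitemsep]
\item for each $k$, we have $v(s_i-t_j)>\max\{\delta_k,\delta'_k\}$ for all large $i,j$;
\item $E$ and $F$ are eventually in the same open balls;
\item $V_E=V_F$.
\end{enumerate}
If $E$ is of algebraic type, they are also equivalent to
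\begin{enumerate}[(i),noitemsep,start=4]
\item $\LL_E^u=\LL_F^u$.
\end{enumerate}
In that case, (iv) holds for one extension $u$ of $v$ if and only if it holds for all of them.
\end{teor}
\begin{proof}
(i) $\iff$ (ii) If $s_n\in D(\alpha,\theta)$ for all $n\geq m$, then $\delta_m>\theta$, and so $D_m(E)\subseteq D(\alpha,\theta)$. Hence, (ii) holds if and only if $F$ is eventually in each $D_k(E)$ and $E$ is eventually in each $D_k(F)$. This is (i), because $s_i$ is a center of $D_k(E)$ for $i>k$, and $t_j$ is a center of $D_k(F)$ for $j>k$.

(iii) $\Longrightarrow$ (ii) follows from Lemma \ref{lemma:ball}. Conversely, under (ii) the rings $V_E$ and $V_F$ lie in the same sets $[D]$, so each contains the other by Proposition \ref{prop:main}.

(ii) $\Longrightarrow$ (iv) Let $\alpha\in\LL_E^u$. Each $D_m(F)$ contains a tail of $E$, so $u(t-\alpha)$ is not constant on it, and $\alpha\in\LL_F^u$ by Lemma \ref{lemma:dich}(b). The other inclusion is symmetric.

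(iv) $\Longrightarrow$ (i) Take $\alpha\in\LL_E^u=\LL_F^u$. Then $v(s_i-t_j)\geq\min\{\delta_i,\delta'_j\}$, so by symmetry it is enough to show that each $\delta'_k$ is smaller than some $\delta_n$. If not, $u(t_k-\alpha)=\delta'_k>\delta_n$ for all $n$, whence $t_k\in\LL_E^u=\LL_F^u$. This is impossible, since $v(t_k-t_k)\neq\delta'_k$.

The last assertion holds because (iii) does not involve $u$.
\end{proof}

From now on, $V$ has rank one and $\Gamma_v\subseteq\R$. The \emph{breadth} of $E$ is $\delta_E=\lim_n\delta_n\in\R\cup\{\infty\}$; finite breadth is the condition called ``nonzero breadth ideal'' in \cite{PS}. Suppose that $E$ is of transcendental type or has finite breadth. By \eqref{eq:sn}, the limit
\begin{equation*}
w_E(\phi)=\lim_{n\to\infty}v(\phi(s_n))
\end{equation*}
is a real number for every $\phi\neq0$. Passing to the limit in the axioms for $v$, we see that $w_E$ is a rank one valuation extending $v$, the \emph{Ostrowski valuation} of $E$. Its ring $W_E$ contains $V_E$.

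\begin{Def}[{\cite[Definition 5.1]{PS}}]
The sequences $E$ and $F$ are \emph{equivalent} if $\delta_E=\delta_F$ and, for each $k$, we have $v(s_i-t_j)>\delta'_k$ for all large $i,j$.
\end{Def}

Together with Theorem \ref{teor:equiv}, the next result gives \cite[Theorem 5.4]{PS}.

\begin{teor}\label{teor:equiv1}
The sequences $E$ and $F$ are equivalent if and only if $V_E=V_F$. If each of them is of transcendental type or has finite breadth, then
\begin{equation*}
V_E=V_F\iff W_E=W_F\iff w_E=w_F.
\end{equation*}
\end{teor}
\begin{proof}
We refer to the conditions of Theorem \ref{teor:equiv}. If $\delta_E=\delta_F$, each $\delta_k$ is smaller than some $\delta'_l$; hence, equivalent sequences satisfy (i). Conversely, (i) gives $s_i,s_{i+1}\in D_k(F)$, and so $\delta_i>\delta'_k$, for large $i$. Thus $\delta_E\geq\delta_F$, and equality holds by symmetry.

A valuation domain has at most one overring of rank one, so $V_E=V_F$ implies $W_E=W_F$. Real valuations with the same ring are proportional, and $w_E,w_F$ agree on $K$; so $W_E=W_F$ implies $w_E=w_F$. Finally, for $b\in K$, Lemma \ref{lemma:dich} shows that $E$ is eventually in $D(b,\theta)$ if and only if $w_E(X-b)>\theta$. Therefore, $w_E=w_F$ implies (ii).
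\end{proof}

We conclude with the rank of $V_E$. We use one case of Abhyankar's inequality \cite[Chapter VI, \S10.3]{Bourb}: if an extension of $v$ to $K(X)$ takes on some nonzero element a value outside $\Q\Gamma_v$, then its residue field is algebraic over $V/M$.

\begin{teor}[{\cite[Theorem 4.9]{PS}}]\label{teor:rank}
Let $V$ have rank one.
\begin{enumerate}[(a)]
\item If $E$ is of transcendental type, then $V_E=W_E$ has rank one.
\item If $E$ is of algebraic type and $\delta_E=\infty$, then $E$ has a unique pseudo-limit $\alpha\in\overline{K}$, the ring $V_E$ has rank two, and its overring of rank one is $K[X]_{(q)}$, where $q$ is the minimal polynomial of $\alpha$.
\item If $E$ is of algebraic type and $\delta_E<\infty$, then $V_E$ has rank at most two, and the following are equivalent:
\begin{enumerate}[(i),noitemsep]
\item $\delta_E\notin\Q\Gamma_v$;
\item the residue field of $W_E$ is algebraic over $V/M$;
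\item $V_E$ has rank one;
\item $V_E=W_E$;
\item $V_E\cap K[X]=W_E\cap K[X]$.
\end{enumerate}
\end{enumerate}
\end{teor}
\begin{proof}
The pair $(\lambda,\gamma)$ is determined by \eqref{eq:sn}, so $\phi\mapsto(\lambda,\gamma)$ is a homomorphism on $K(X)\setminus\{0\}$. We order pairs lexicographically.

(a) Here $\lambda=0$ for all $\phi$, so $v(\phi(s_n))=w_E(\phi)$ for large $n$.

(b) Two pseudo-limits $\alpha,\beta$ satisfy $u(\alpha-\beta)\geq\delta_n$ for all $n$, and thus coincide. Hence, $\lambda$ is the order of $\phi$ at $\alpha$. By \eqref{eq:sn}, $\phi\in V_E$ if and only if $(\lambda,\gamma)\geq(0,0)$. The value group of $V_E$ is therefore a subgroup of $\Z\times\Gamma_v$ properly containing $0\times\Gamma_v$. It has rank two, and the overring of rank one, defined by $\lambda\geq0$, is $K[X]_{(q)}$.

(c) We have $w_E(\phi)=\lambda\delta_E+\gamma$. Since $\delta_n<\delta_E$, formula \eqref{eq:sn} shows that $\phi\in V_E$ if and only if $(w_E(\phi),-\lambda)\geq(0,0)$. So the value group of $V_E$ embeds in $\R^2$, and has rank at most two. Fix a nonzero $f\in K[X]$ with $\lambda>0$.

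If $\delta_E\notin\Q\Gamma_v$, then $w_E(\phi)=0$ forces $\lambda=0$; this gives (iv), hence (iii) and (v). Moreover, $w_E(f)\notin\Q\Gamma_v$, which gives (ii).

If $\delta_E\in\Q\Gamma_v$, there are $k\geq1$ and $c\in K$ such that $w_E(f^k/c)=0$. The polynomial $f^k/c$ has $\lambda>0$, so it lies in $W_E\setminus V_E$, and (iii), (iv) and (v) fail. Furthermore, the image of $V_E$ in the residue field of $W_E$ is a proper valuation subring containing $V/M$. Since valuation rings are integrally closed, (ii) fails as well.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bourb} N. Bourbaki, \emph{Commutative Algebra, Chapters 1--7}, Springer, Berlin, 1989.

\bibitem{Holly} J. E. Holly, Canonical forms for definable subsets of algebraically closed and real closed valued fields, \emph{J. Symbolic Logic} 60 (1995), 843--860.

\bibitem{Kap} I. Kaplansky, Maximal fields with valuations, \emph{Duke Math. J.} 9 (1942), 303--321.

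\bibitem{Kuh} F.-V. Kuhlmann, Approximation types describing extensions of valuations to rational function fields, arXiv:2111.10529.

\bibitem{LW} K. A. Loper, N. J. Werner, Pseudo-convergent sequences and Pr\"ufer domains of integer-valued polynomials, \emph{J. Commut. Algebra} 8 (2016), 411--429.

\bibitem{Ostr} A. Ostrowski, Untersuchungen zur arithmetischen Theorie der K\"orper, \emph{Math. Z.} 39 (1935), 269--404.

\bibitem{Per} G. Peruginelli, Transcendental extensions of a valuation domain of rank one, \emph{Proc. Amer. Math. Soc.} 145 (2017), 4211--4226.

\bibitem{PS} G. Peruginelli, D. Spirito, The Zariski-Riemann space of valuation domains associated to pseudo-convergent sequences, \emph{Trans. Amer. Math. Soc.} 373 (2020), 7959--7990; arXiv:1809.09539.

\bibitem{PS2} G. Peruginelli, D. Spirito, Extending valuations to the field of rational functions using pseudo-monotone sequences, \emph{J. Algebra} 586 (2021), 756--786; arXiv:1905.02481.

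\bibitem{PS3} G. Peruginelli, D. Spirito, Metrizability of spaces of valuation domains associated to pseudo-convergent sequences, \emph{J. Algebra Appl.} (2023), 2350046; arXiv:2011.13639.

\bibitem{Sp} D. Spirito, Topological properties of subsets of the Zariski space, \emph{Banach Center Publ.} 121 (2020), 161--167.

\bibitem{Willard} S. Willard, \emph{General Topology}, Addison-Wesley, Reading, MA, 1970.

\end{thebibliography}

\end{document}
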